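\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Fl}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xo}{\mathcal{X}^\circ}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\cu}{\Sigma}
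\newcommand{\tcu}{\tilde{\Sigma}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Bbo}{\mathbf{B}^\circ}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Hig}{\mathbf{Higgs}}
\newcommand{\VH}{\mathsf{V}}
\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\tfr}{\mathfrak{t}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\pfr}{\mathfrak{p}}

\begin{document}
\title[Hitchin and Calabi--Yau systems via period lattices]{Hitchin and Calabi--Yau integrable systems via their period lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending work of Diaconescu--Donagi--Pantev, Beck proved that the smooth part of the Hitchin system of any simple adjoint group is a non-compact Calabi--Yau integrable system. We give a short proof of this theorem, uniform in the Dynkin type. Both systems are quotients of the cotangent bundle of the Hitchin base by a lattice, and we compute the two lattices directly. The argument needs no Prym varieties, no Hodge theory with degenerating coefficients and no mixed Hodge modules.
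\end{abstract}

\maketitle

\section{Introduction}
By an \emph{algebraic integrable system} one means a proper map from a holomorphic symplectic manifold whose fibers, over a Zariski-open dense part of the base, are connected, Lagrangian and relatively polarized. We compare two classes of examples.

The first is attached to a compact Riemann surface $\cu$ of genus at least $2$ and a simple complex group $G$. It is the Hitchin map $\Hig(\cu,G)\to\Bb$ on the moduli space of topologically trivial semistable $G$-Higgs bundles \cite{Hit1,Fal}. The second consists of the intermediate Jacobians
\[
J^2(X_b)=H^3(X_b,\C)/\bigl(F^2H^3(X_b,\C)+H^3(X_b,\Z)\bigr)
\]
of suitable families of Calabi--Yau threefolds. The two were linked in \cite{DDD} for type $\mathrm{A}_1$ and in \cite{DDP} for the types $\mathrm{ADE}$. The general statement is the main theorem of \cite{Beck}.

\begin{thm}[Beck; see Theorem \ref{thm:main}]\label{thm:intro}
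Let $G$ be the adjoint group of an irreducible Dynkin diagram $\Delta$. Write $\Delta=\Delta_{h,\Cc}$ as the folding of an $\mathrm{ADE}$-diagram $\Delta_h$ by $\Cc\subset\Aut(\Delta_h)$, as in Appendix \ref{app}. There is a family $\X\to\Bb$ of quasi-projective Gorenstein threefolds with a $\Cc$-action and $\Cc$-trivial canonical classes, and an isomorphism
\[
J^2_\Cc(\Xo)\cong\Hig^\circ(\cu,G)
\]
of algebraic integrable systems over a Zariski-open dense subset $\Bbo\subset\Bb$. Here $J^2_\Cc(\Xo)\subset J^2(\Xo)$ is defined by the invariants $H^3(X_b,\Z)^\Cc$.
\end{thm}

The proof in \cite{Beck} starts from the description of Hitchin fibers as generalized Prym varieties \cite{DG} and from the computation of their cocharacter lattices in \cite{DP}. It compares Hodge structures by means of Zucker's theorem, mixed Hodge modules and Schmid's rigidity theorem. It handles $\Cc$-invariants through a presentation of the cohomology of a local system by generators and relations. The later articles \cite{Beck2,Beck3,BDW} quote or survey this proof, and we know of no other that covers all types.

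We prove the theorem for the same family and the same set $\Bbo$. We also obtain the finer form given in \cite{Beck}, in which the period map corresponds to the Seiberg--Witten differential. The tools just listed are replaced by three observations.
\begin{enumerate}[label=\roman*)]
\item Regular centralizers in an adjoint group are connected. Taking logarithms of gauge transformations therefore gives the period lattice of the Hitchin system, and with it the complex and the symplectic structure (Proposition \ref{p:hitchin}).
\item The sheaf $R^2\pi_*\Z$ of the surface fibration $\pi\colon X_b\to\cu$ has no global sections, and its stalks are permutation modules for $\Cc$. For any such sheaf, $H^1$ commutes with taking invariants (Lemma \ref{l:descent}).
\item The pullback to the simultaneous resolution of $\pi$ is injective on rational cohomology, and that resolution is a fiber bundle over a compact curve. So functoriality of mixed Hodge structures determines the Hodge structure of $H^3(X_b)$ (Proposition \ref{p:hodge}).
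\end{enumerate}

Several ideas are taken from earlier work. The threefolds are those of \cite{Sz,DDP,Beck2}. The use of the Leray spectral sequence of $\pi$, and of the simultaneous resolution to compute the periods of the volume form, follows \cite{DDP,Beck}; for the periods of the surfaces see also \cite{Yam}. In \cite{DDP} purity is likewise obtained on the cameral curve, there at the level of local systems. The flows used in i) are Hitchin's \cite{Hit1}, and the underlying picture of regular centralizers is that of \cite{DG,DP,Ngo}. The results we quote without proof are the classical facts (H1)--(H3) and (S1)--(S4) below, and the compatibility of mixed Hodge structures with pullbacks and cup products \cite{Del}. No result of \cite{Beck,Beck2,DDP} is used.

Section \ref{s:sw} recalls how the symplectic form on a Jacobian fibration is defined. Sections \ref{s:hitchin} and \ref{s:cy} treat the two sides, and Section \ref{s:iso} compares them.

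\section{Abstract Seiberg--Witten differentials}\label{s:sw}
Let $\VH$ be a variation of integral Hodge structures ($\Z$-VHS) of weight $1$ on a complex manifold $B$, with Gau\ss--Manin connection $\nabla$ and rational polarization $Q$. We disregard Tate twists and the overall sign of polarizations. Following \cite{Beck}, a section $\rho$ of $\VH_\Oo$ is an \emph{abstract Seiberg--Witten differential} if $v\mapsto\nabla_v\rho$ is an isomorphism $TB\to F^1$. As $F^1$ is its own orthogonal, the formula
\begin{equation}\label{eq:iota}
\iota_\rho(\gamma)(v)=Q(\nabla_v\rho,\gamma)
\end{equation}
then identifies $\VH_\Oo/F^1$ with $T^*B$, so that
\[
J(\VH):=\VH_\Oo/(F^1+\VH_\Z)\cong T^*B/\iota_\rho(\VH_\Z).
\]
For flat $\gamma$ the form $\iota_\rho(\gamma)=dQ(\rho,\gamma)$ is closed. Hence the canonical symplectic form of $T^*B$ descends to a form $\omega_\rho$, which makes $J(\VH)\to B$ an algebraic integrable system. Multiplying $\rho$ or $Q$ by a constant multiplies $\omega_\rho$ by the same constant.

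\section{The period lattice of Hitchin systems}\label{s:hitchin}

\subsection{Hitchin systems}
Let $G$ be simple and adjoint of rank $r$, with Lie algebra $\gfr$, Killing form $(\,,)$, Cartan subalgebra $\tfr$, roots $R$ and Weyl group $W$. Fix simple roots. Since $G$ is adjoint, its cocharacter lattice is
\[
\Lambda=\{\mu\in\tfr:\exp(2\pi i\mu)=1\}=\{\mu\in\tfr:\alpha(\mu)\in\Z\text{ for all simple }\alpha\}.
\]
Choose homogeneous generators $\chi_1,\dots,\chi_r$ of $\C[\gfr]^G=\C[\tfr]^W$, of degrees $d_j$. They are the components of the quotient maps $\chi\colon\gfr\to\tfr/W$ and $q\colon\tfr\to\tfr/W$. With $K=K_\cu$ put
\[
\Bb=\bigoplus_jH^0(\cu,K^{d_j}),\qquad E=\bigoplus_jK^{1-d_j}.
\]
Serre duality gives $\Bb^*=H^1(\cu,E)$, with pairing $\langle v,\xi\rangle=\sum_j\int_\cu v_j\wedge\xi_j$.

In a local frame of $K$, a point $b\in\Bb$ is a map to $\tfr/W$. Let $\Bbo$ be the set of those $b$ which meet the discriminant of $q$ only at smooth points, and transversally. Let $\Hig^\circ=\Hig^\circ(\cu,G)$ be its preimage under the Hitchin map $(P,\varphi)\mapsto\chi(\varphi)$. We use the following facts.
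\begin{enumerate}[label=(H\arabic*)]
\item The set $\Bbo$ is Zariski-open and dense. The space $\Hig^\circ$ is a connected complex manifold of dimension $2\dim\Bb$. Its points are the isomorphism classes of all topologically trivial Higgs bundles with $\chi(\varphi)\in\Bbo$. On variations $(\dot A,\dot\varphi)$ and $(\dot A',\dot\varphi')$ of a pair $(\bar\partial,\varphi)$, its symplectic form is
$\omega_H=\int_\cu(\dot\varphi\wedge\dot A')-(\dot\varphi'\wedge\dot A)$.
See \cite{Hit1,Fal,Sco,DP}.
\item There are a topologically trivial $G$-bundle $(P_0,\bar\partial_0)$ and everywhere regular Higgs fields $\varphi_b$ on it, holomorphic in $b\in\Bb$, with $\chi(\varphi_b)=b$. This is the Hitchin section \cite{Hit2}.
\item An element $x\in\gfr$ is regular if and only if the gradients $\grad\chi_j(x)$ are linearly independent. In that case they form a basis of the centralizer of $x$ in $\gfr$, and the centralizer of $x$ in the adjoint group $G$ is connected and abelian \cite{Kos}.
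\end{enumerate}

\subsection{Cameral curves and the Seiberg--Witten differential}
For $b\in\Bbo$, the cameral curve $p\colon\tcu=\tcu_b\to\cu$ is the $W$-cover defined in the total space of $\tfr\otimes K$ by the equations $\chi_j(\lambda)=b_j$. Here $\lambda$ is the tautological section, which we also regard as a $W$-invariant $\tfr$-valued $1$-form on $\tcu$. Locally $\lambda=t\,dz$ for a map $t$ to $\tfr$.

At a ramification point, $t$ lies on exactly one wall $\ker\alpha$. Write elements of $\tfr=\ker\alpha\oplus\C\alpha^\vee$ as $(u,a)$. Then $(u,a^2)$ are local coordinates on $\tfr/W$, and transversality says that $a^2$ is a local coordinate on $\cu$. Hence $\tcu$ is smooth with local coordinate $a$, and the reflection $s_\alpha$ acts by $a\mapsto-a$.

\begin{lem}\label{l:cameral}
The curve $\tcu$ is connected and meets every wall. Moreover, the following maps are well-defined isomorphisms:
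\begin{align}
E&\longrightarrow p_*(\tfr\otimes\Oo_{\tcu})^W, & y&\longmapsto\tilde y=\textstyle\sum_jy_j\grad\chi_j(\lambda),\label{eq:sol1}\\
p_*(\tfr\otimes K_{\tcu})^W&\longrightarrow\textstyle\bigoplus_jK^{d_j}, & \nu&\longmapsto\bigl((\grad\chi_j(\lambda),\nu)\bigr)_j.\label{eq:sol2}
\end{align}
\end{lem}
\begin{proof}
The bundle $p^*K$ has positive degree on each component of $\tcu$, so its section $\alpha(\lambda)$ has a zero there. This zero is fixed by $s_\alpha$. Thus every component is $W$-stable, and there is only one.

The two maps are given by the Jacobian matrix of $q$ and its transpose, so they are isomorphisms away from the branch points. In the coordinates above this matrix is $\mathrm{diag}(1,\dots,1,2a)$. The invariant $\tfr$-valued functions and $1$-forms are
\[
\bigl(f(a^2),\,a\,g(a^2)\bigr)\quad\text{and}\quad\bigl(f(a^2),\,a^{-1}g(a^2)\bigr)\,d(a^2)
\]
with arbitrary holomorphic $f$ and $g$. Both claims follow.
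\end{proof}

Put $\Lambda_b=(p_*\Lambda)^W$. We define a polarized $\Z$-VHS $\VH_G$ of weight $1$ on $\Bbo$. Its fiber is $H^1(\tcu,\tfr)^W=H^1(\cu,\Lambda_b)\otimes\C$, its lattice is the image of $H^1(\cu,\Lambda_b)$, and
\[
F^1=H^0(\tcu,\tfr\otimes K_{\tcu})^W,\qquad Q_G(\gamma,\gamma')=\frac1{|W|}\int_{\tcu}(\gamma\wedge\gamma').
\]
By \eqref{eq:sol2} there is an isomorphism $\Bb\to F^1$, $v\mapsto\nu_v$, characterized by $(\grad\chi_j(\lambda),\nu_v)=v_j$. We claim that
\begin{equation}\label{eq:GM}
\nabla_v\lambda=\nu_v ,
\end{equation}
so that $\lambda$ is an abstract Seiberg--Witten differential. Indeed, $H_1(\tcu)$ is generated by loops which avoid the ramification points. Move such a loop with $b$, keeping its image in $\cu$ fixed. Differentiating $\chi_j(\lambda)=b_j$ shows that the derivative of $\lambda$ in the direction $v$ is $\nu_v$ along the loop. Formula \eqref{eq:GM} is known, see \cite{HM,HHP,BD}, and the isomorphisms of Lemma \ref{l:cameral} are a version of Solomon's theorem on invariant forms \cite{Sol}.

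\subsection{Generic Hitchin fibers}
\begin{prop}\label{p:hitchin}
There is an isomorphism $(J(\VH_G),2\pi i\,\omega_\lambda)\cong(\Hig^\circ,\omega_H)$ of symplectic manifolds over $\Bbo$ which takes the zero section to the Hitchin section.
\end{prop}
\begin{proof}
By (H2) and (H3), the map $y\mapsto A_b(y)=\sum_jy_j\grad\chi_j(\varphi_b)$ identifies $E$ with the centralizer of $\varphi_b$ in $\ad P_0$. Represent the classes $\xi\in\Bb^*=H^1(\cu,E)$ by Dolbeault forms depending linearly on $\xi$. Since $A_b(\xi)$ commutes with $\varphi_b$, we get a holomorphic map
\[
\Phi\colon T^*\Bbo\to\Hig^\circ,\qquad(b,\xi)\mapsto\bigl(\bar\partial_0+A_b(\xi),\varphi_b\bigr).
\]

\emph{Step 1: $\Phi$ is symplectic.} If the tangent vectors $(v,\eta)$ and $(v',\eta')$ induce the variations $(\dot A,\dot\varphi)$ and $(\dot A',\dot\varphi')$, then
\[
(\dot\varphi\wedge\dot A')=\sum_jv_j\wedge\eta_j'+\sum_j\Hess\chi_j(\varphi_b)(\dot\varphi,\dot\varphi')\wedge\xi_j .
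\]
The last sum is symmetric in the two vectors. So $\Phi^*\omega_H=\langle v,\eta'\rangle-\langle v',\eta\rangle$ is the canonical form. As the dimensions agree, $\Phi$ is a local biholomorphism.

\emph{Step 2: the fibers of $\Phi$.} The centralizers of $\varphi_b$ are abelian. Therefore $\Phi(b,\xi)=\Phi(b,\xi')$ if and only if
\[
A_b(\xi-\xi')=g^{-1}\bar\partial_0g
\]
for a $C^\infty$ gauge transformation $g$ fixing $\varphi_b$. Locally, every such $g$ is $\exp(2\pi iA_b(y))$ for a $C^\infty$ section $y$ of $E$. Indeed, this can be arranged at one point because the centralizer is connected and abelian. Nearby, the error is close to $1$, and its logarithm centralizes $\varphi_b$. We then have $g^{-1}\bar\partial_0g=2\pi iA_b(\bar\partial y)$.

Away from the branch points, an element conjugating $\varphi_b$ to $\lambda$ conjugates $A_b(y)$ to $\tilde y$. By continuity, $\exp(2\pi iA_b(y))=1$ holds on an open set if and only if $\tilde y$ takes values in $\Lambda$ over it. This means that $y$ is a section of $\Lambda_b$, viewed as a subsheaf of $E$ through \eqref{eq:sol1}.

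So the transformations $g$ are given by families $(y_k)$ of local $C^\infty$ sections of $E$ whose differences $y_l-y_k$ lie in $\Lambda_b$. By a partition of unity, every \v{C}ech cocycle of $\Lambda_b$ arises in this way, and we may add any global $C^\infty$ section to all the $y_k$. Consequently $\Phi(b,\xi)=\Phi(b,\xi')$ if and only if $\xi-\xi'$ lies in
\[
\Gamma_b=2\pi i\cdot\im\bigl(H^1(\cu,\Lambda_b)\to H^1(\cu,E)\bigr).
\]

\emph{Step 3: the lattice.} Given $(y_k)$, the forms $d\tilde y_k$ glue to a de Rham representative of the corresponding class $\gamma\in\VH_{G,\Z}$. The $y_k$ may be inserted locally in the following integrals, and by \eqref{eq:GM}
\[
\langle v,\bar\partial y_k\rangle=\frac1{|W|}\int_{\tcu}(\nu_v\wedge\bar\partial\tilde y_k)=\frac1{|W|}\int_{\tcu}(\nu_v\wedge d\tilde y_k)=Q_G(\nabla_v\lambda,\gamma).
\]
Thus $\Gamma=2\pi i\,\iota_\lambda(\VH_{G,\Z})$, and $\Phi$ induces an open symplectic embedding of $T^*\Bbo/\Gamma\cong(J(\VH_G),2\pi i\,\omega_\lambda)$ into $\Hig^\circ$. Its image is closed because $J(\VH_G)$ is proper over $\Bbo$. Since $\Hig^\circ$ is connected, the embedding is onto.
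\end{proof}

\section{Non-compact Calabi--Yau threefolds}\label{s:cy}

\subsection{Slodowy slices}
Let $G'$ be the Langlands dual of $G$. It is simply connected, and its maximal torus $T'$ has character lattice $\Lambda$. We identify its Lie algebra $\gfr'$ with $\gfr'^*$ by the Killing form. The Cartan subalgebra of $\gfr'$ then becomes $\tfr$, and the adjoint quotient becomes a map $\chi'\colon\gfr'\to\tfr/W$.

Let $\Fl$ be the variety of Borel subalgebras of $\gfr'$. A simple root $\alpha$ of $G$ determines a conjugacy class of minimal non-Borel parabolic subalgebras $\pfr\subset\gfr'$. The Borel subalgebras of such a $\pfr$ form a \emph{line of type $\alpha$} in $\Fl$. Each $\mu\in\Lambda$ defines a homogeneous line bundle $\mathcal L_\mu$ on $\Fl$, of degree $\alpha(\mu)$ on these lines.

Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\gfr'$ with $e$ subregular; in type $\mathrm A_1$ take $e=h=f=0$. Put
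\[
S=e+\ker\ad f,\qquad\tS=\{(x,\bfr)\in S\times\Fl:x\in\bfr\}.
\]
Let $\sigma\colon S\to\tfr/W$ be the restriction of $\chi'$, and let $\tilde\sigma\colon\tS\to\tfr$ send $(x,\bfr)$ to $x\bmod[\bfr,\bfr]$. We denote fibers by subscripts. The group $\C^*$ acts on $S$ and $\tS$ through $\tau^2\Ad(\tau^{-h})$, and on $\tfr$ by $\tau^2$. Both maps are equivariant. The facts (S1)--(S3) are from \cite[\S\S4--7]{Slo} and \cite{Slo2}, and (S4) is from \cite{GG}.
\begin{enumerate}[label=(S\arabic*)]
\item The slice $S$ has dimension $r+2$ and is transversal to all adjoint orbits. With $e$ as origin, $\C^*$ acts linearly on $S$ with positive weights. The map $\sigma$ is flat, its fibers are normal surfaces, and $e$ is the only non-regular element of $S_0$.
\item The map $\tilde\sigma$ is smooth. The projection $\psi_t\colon\tS_t\to S_{q(t)}$ is a resolution and is an isomorphism over the regular elements.
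\item The exceptional curve $\Fl_e=\psi_0^{-1}(e)$ is a deformation retract of $\tS_0$. It is a tree of lines with dual graph $\Delta_h$ and negative definite intersection matrix. The group $\Cc$ embeds in the centralizer of $(e,h,f)$ in the adjoint group of $\gfr'$. For each simple root $\alpha$, the lines of type $\alpha$ in $\Fl_e$ form exactly one $\Cc$-orbit.
\item The Kostant--Kirillov form of an adjoint orbit restricts to a symplectic form on its intersection with $S$.
\end{enumerate}
Transversality gives $\im d\sigma_x=\im d\chi'_x$ for $x\in S$. By (H3), $\sigma$ is therefore submersive exactly at the regular elements.

\subsection{Cohomology of the fibers}
Since $\sigma$ is not proper, we first control it at infinity. Choose a proper function $N\colon S\to[0,\infty)$, smooth away from $e$, with $N(\tau\cdot x)=|\tau|N(x)$. For coordinates $x_j$ of weights $w_j$ one can take $N^{2m}=\sum|x_j|^{2m/w_j}$, where $m=\prod w_j$.

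\begin{lem}\label{l:tame}
For every bounded open $U\subset\tfr/W$ there is an $n_0$ such that $(\sigma,N)$ is a proper submersion over $U\times[n_0,\infty)$.
\end{lem}
\begin{proof}
At a point of $S_0\setminus\{e\}$ the map $\sigma$ is submersive, and $N$ has non-zero derivative along the $\R_{>0}$-orbit, which stays in $S_0$. So $(\sigma,N)$ is submersive there. As $\{N=1\}$ is compact, it is submersive on $\sigma^{-1}(U_0)\cap\{N=1\}$ for some neighborhood $U_0$ of $0$. If $\sigma(x)\in U$ and $N(x)$ is large, then $N(x)^{-1}\cdot x$ lies in this set. Properness is inherited from $N$.
\end{proof}

Lifting the vector field $\partial/\partial N$, we obtain a fiberwise deformation retraction of $\sigma^{-1}(U)$ onto its part $\{N\le n_0\}$, which is proper over $U$. So for any pullback of $\sigma$, the stalks of the higher direct images of $\Z$ are the cohomology groups of the fibers.

On $\{N\ge n_0\}$ all elements are regular, so there $\tilde\sigma$ is the pullback of $\sigma$. By Ehresmann's argument, $\tilde\sigma$ is a $C^\infty$ fiber bundle, necessarily trivial. Its fibers thus have cohomology only in degrees $0$ and $2$, and for all $t\in\tfr$
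\[
M:=H^2(\tS,\Z)=H^2(\tS_t,\Z)=H^2(\Fl_e,\Z).
\]
The lattice $M$ has a basis dual to the lines of $\Fl_e$, and $\Cc$ permutes this basis. By (S3), an invariant class amounts to one integer for each simple root. Hence $\mu\mapsto c_1(\mathcal L_\mu)$ identifies
\begin{equation}\label{eq:MC}
\Lambda=M^\Cc .
\end{equation}
Let $M_\alpha\subset M$ be spanned by the basis vectors whose type is not $\alpha$. Then $M_\alpha^\Cc=\Lambda\cap\ker\alpha=\Lambda^{s_\alpha}$.

\begin{lem}\label{l:fibers}
\begin{enumerate}[label=\alph*)]
\item Let $t$ lie on no wall, so that $\psi_t$ is an isomorphism. For $\mu\in\Lambda$ and $w\in W$, the class on $S_{q(t)}$ defined by $\mu$ through $\psi_t$ equals the class defined by $w\mu$ through $\psi_{wt}$. A fixed multiple $\omega$ of the Kostant--Kirillov form satisfies $[\psi_t^*\omega]=t\in\Lambda\otimes\C$ for all such $t$.
\item Let $t$ lie on the wall of a simple root $\alpha$ and on no other wall. Then $S_{q(t)}$ has integral cohomology only in degrees $0$ and $2$, and $\psi_t^*$ maps $H^2(S_{q(t)},\Z)$ isomorphically onto $M_\alpha$.
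\end{enumerate}
\end{lem}
\begin{proof}
a) The surface $S_{q(t)}$ lies in the orbit $G'/T'$ of $t$, and $S_{q(t)}\cong\tS_t\to\Fl$ is the restriction of the projection $G'/T'\to\Fl$. The homogeneous line bundle on the orbit attached to $\mu$ at the base point $t$ is the one attached to $w\mu$ at the base point $wt$. This is the first claim.

Up to a universal sign, the Kostant--Kirillov form pulls back to $d\langle t,g^{-1}dg\rangle$ on $G'$. This expression is linear in $t$, and for $t=\mu\in\Lambda$ it is, up to sign, the curvature of the invariant connection on $\mathcal L_\mu$ over $G'/T'$. So dividing by $\pm2\pi i$ gives $\omega$.

b) Let $Z$ be the variety of pairs $(x,\pfr)$, where $\pfr$ is a parabolic subalgebra of type $\alpha$ and $x\in S$ lies in its solvable radical $\rad\pfr$. Such an $x$ lies in every Borel subalgebra of $\pfr$. So a point of $Z$ defines a line in $\tS$, on which $\tilde\sigma$ is constant with value in $\ker\alpha$. We claim that the resulting map $Z\to\ker\alpha$ is a trivial finite covering.

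If we drop the condition $x\in S$, we get a homogeneous vector bundle with fiber $\rad\pfr$. It is smooth over $\ker\alpha$, with $G'$-stable fibers of dimension $|R|-2=\operatorname{codim}S$. By the transversality in (S1), $Z\to\ker\alpha$ is \'etale. It is proper by Lemma \ref{l:tame}, because the elements $x$ are non-regular by (S2). As $\ker\alpha$ is simply connected, the claim follows. The fiber over $0$ is the set of lines of type $\alpha$ in $\Fl_e$.

The centralizer of our $t$ has semisimple part $\mathfrak{sl}_2$. So a non-regular $x\in S_{q(t)}$ is conjugate to $t$, and $\psi_t^{-1}(x)$ is an orbit of the centralizer of $x$, namely a single line of type $\alpha$. Thus $\psi_t$ contracts precisely the disjoint lines given by the fiber $Z_t$. By the claim, these are homologous in $\tS$ to the lines of type $\alpha$ in $\Fl_e$, one to each. Hence the restriction map $M\to\Z^{Z_t}$ is onto with kernel $M_\alpha$, and the Leray spectral sequence of $\psi_t$ gives b).
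\end{proof}

\subsection{Construction of threefolds}
Fix a line bundle $L$ with $L^2=K$, regarded also as a $\C^*$-bundle. Then $\sigma$ induces a map from the vector bundle $L\times_{\C^*}S$ to $\bigoplus_jK^{d_j}$. Let $\X$ be its pullback along the evaluation map of $\cu\times\Bb$. The fiber of $\X\to\Bb$ over $b$ is a family of surfaces
\[
\pi\colon X_b\to\cu,\qquad\pi^{-1}(z)\cong S_{b(z)}.
\]
The action of $\Cc$ commutes with that of $\C^*$, so $\Cc$ acts on $\X$ over $\cu\times\Bb$.

\begin{prop}\label{p:family}
The map $\X\to\Bb$ is a flat family of quasi-projective Gorenstein threefolds, and its relative dualizing sheaf has a $\Cc$-invariant generator $s$. The restriction $\Xo\to\Bbo$ is smooth and is a $C^\infty$ fiber bundle.
\end{prop}
\begin{proof}
The variety $\X$ is closed in a vector bundle over $\cu\times\Bb$, hence quasi-projective. The map $\sigma$ is flat between smooth varieties. So its fibers are local complete intersections, and its relative dualizing sheaf is invertible and commutes with base change. On the regular locus this sheaf is generated by $\omega$, by (S4). The complement has codimension at least $2$, so $\omega$ extends to a generator on $S$. It is $\Cc$-invariant and has $\C^*$-weight $2$, because the Kostant--Kirillov form is invariant under conjugation and has weight $1$ under dilations. A local frame $\ell$ of $L$ trivializes $L\times_{\C^*}S$ and gives a frame $\zeta=\ell^2$ of $K$. The weight of $\omega$ shows that
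\[
s=\zeta\wedge\omega
\]
does not depend on $\ell$. This is the required generator.

Let $b\in\Bbo$ and let $x\in S_{b(z)}$ be non-regular. Then $x$ is conjugate to some $t$ on a single wall. So $\im d\sigma_x=\im d\chi'_t$ contains $\im dq_t$, which is the tangent space of the discriminant. Thus $b$ is transversal to $\sigma$, and $X_b$ is smooth. Finally, a Hermitian metric on $L$ turns $N$ into a function on $\X$. Local triviality follows from Lemma \ref{l:tame} and Ehresmann's argument.
\end{proof}

For $b\in\Bbo$ let $\tilde\pi\colon\tX_b\to\tcu$ be the restriction of $L\times_{\C^*}\tS\to\tfr\otimes K$ to $\tcu$. It is a smooth morphism and a $C^\infty$ fiber bundle. Since $\C^*$ is connected, $R^2\tilde\pi_*\Z$ is the constant sheaf $M$. The Leray spectral sequence has only the rows $0$ and $2$ and degenerates, so
\begin{equation}\label{eq:H3tilde}
H^3(\tX_b,\Z)=H^1(\tcu,\Z)\otimes M .
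\end{equation}
The maps $\psi_t$ glue to a proper, generically finite morphism $\psi\colon\tX_b\to X_b$ of degree $|W|$, which covers $p$.

\section{Isomorphism with the Hitchin system}\label{s:iso}
Fix $b\in\Bbo$ and write $X=X_b$, $\tX=\tX_b$. We show that the one map $\psi^*$ matches the lattices, the Hodge structures, the polarizations and the Seiberg--Witten differentials.

\subsection{Isomorphism of local systems}
The following is a standard descent argument. It can also be read off from the spectral sequences of equivariant cohomology \cite[Chapter V]{Gro}.

\begin{lem}\label{l:descent}
Let a finite group $\Cc$ act on a sheaf $\F$ of abelian groups on $\cu$. Suppose that $H^0(\cu,\F)=0$ and that every stalk has a $\Z$-basis permuted by $\Cc$. Then $H^1(\cu,\F^\Cc)\to H^1(\cu,\F)^\Cc$ is bijective.
\end{lem}
\begin{proof}
Let $\Tc$ be an $\F$-torsor with invariant class. Each $c\in\Cc$ lifts to an automorphism of the sheaf $\Tc$ compatible with the action of $c$ on $\F$. The lift is unique because $H^0(\cu,\F)=0$, so the lifts form an action of $\Cc$. By Shapiro's lemma, $H^1(\Cc,\F_z)$ is a sum of groups $\mathrm{Hom}(\Cc',\Z)$ with $\Cc'\subset\Cc$, and so vanishes. Hence $\Cc$ has a fixed point in every stalk of $\Tc$, and $\Tc^\Cc$ is an $\F^\Cc$-torsor. The assignment $\Tc\mapsto\Tc^\Cc$ is the inverse map.
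\end{proof}

\begin{prop}\label{p:lattice}
The group $H^3(X,\Z)$ is torsion-free, and $\psi^*$ maps $H^3(X,\Z)^\Cc$ isomorphically onto the lattice of $\VH_G$ at $b$.
\end{prop}
\begin{proof}
Put $\F=R^2\pi_*\Z$. Every root is $W$-conjugate to a simple one, so above each $z\in\cu$ there is a point of $\tcu$ to which Lemma \ref{l:fibers} applies. Thus $\pi_*\Z=\Z$ and $R^k\pi_*\Z=0$ for $k\ne0,2$, whence
\[
H^3(X,\Z)=H^1(\cu,\F).
\]
By functoriality of the Leray spectral sequence, $\psi^*$ is induced by the pullback map $\F\to p_*M$. Evaluation at the chosen point above $z$ identifies $\F_z$ with $M$ or with some $M_\alpha$. In particular $\F\subset p_*M$, and each stalk is a permutation module and a direct summand of $M$.

We claim that $H^0(\cu,\F/n\F)=0$ for all $n\ge0$. A section gives a locally constant function $\tcu\to M/nM$, and is determined by it because the stalks are direct summands. By Lemma \ref{l:cameral} this function is constant, and $\tcu$ has a point on the wall of each simple root $\alpha$. At that point the coordinates of type $\alpha$ vanish. So the function is zero. For $n>0$ the claim shows that $H^1(\cu,\F)$ has no $n$-torsion. For $n=0$ it allows us to apply Lemma \ref{l:descent}, which gives
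\[
H^3(X,\Z)^\Cc=H^1(\cu,\F^\Cc).
\]

By \eqref{eq:MC}, the sections of $\F^\Cc$ are locally constant $\Lambda$-valued functions. They are $W$-equivariant away from the ramification points by Lemma \ref{l:fibers}\,a), hence everywhere. So $\F^\Cc\subset\Lambda_b$. Equality holds on stalks, since $M^\Cc=\Lambda$ and $M_\alpha^\Cc=\Lambda^{s_\alpha}$. Thus $\psi^*$ restricts to the natural map $H^1(\cu,\Lambda_b)\to H^1(\tcu,\tfr)^W$. Its image is the lattice of $\VH_G$, and its kernel is torsion, hence zero.
\end{proof}

\subsection{Isomorphism of algebraic integrable systems}
\begin{prop}\label{p:hodge}
\begin{enumerate}[label=\alph*)]
\item The map $\psi^*$ embeds $H^3(X,\Q)$ as a Hodge substructure in $H^1(\tcu,\Q)\otimes M$, where $M$ has type $(1,1)$. So $H^3(X,\Q)$ is pure of type $(2,1)+(1,2)$.
\item The map $H^3_c(X,\Q)\to H^3(X,\Q)$ is bijective, and the resulting intersection form $Q$ polarizes $H^3(X,\Q)$. On the $\Cc$-invariants, $\psi^*$ takes $Q$ to $\kappa Q_G$ for a constant $\kappa\neq0$ which depends only on $G$.
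\item We have $\psi^*[s]=\lambda$ in $H^1(\tcu,\C)\otimes M$.
\end{enumerate}
\end{prop}
\begin{proof}
The varieties $X$ and $\tX$ are smooth and $\psi$ is proper. So there are Gysin maps $\psi_*$, with and without compact supports, and $\psi_*\psi^*=|W|$.

a) The morphism $\psi^*$ of mixed Hodge structures is therefore injective, and it remains to find the Hodge structure on \eqref{eq:H3tilde}. The restriction maps from $H^2(\tS)$ to $H^2(\tS_t)$ and to $H^2(\Fl_e)$ are bijective, so $H^2(\tS_t)$ has type $(1,1)$. By the Leray--Hirsch theorem, restriction to a fiber and cup product give bijections
\[
H^2(\tX)/H^2(\tcu)\to H^2(\tS_t),\qquad H^1(\tcu)\otimes\bigl(H^2(\tX)/H^2(\tcu)\bigr)\to H^3(\tX),
\]
which together realize \eqref{eq:H3tilde}. Both are morphisms of mixed Hodge structures, hence isomorphisms.

b) By (S3), $H^2_c(\tS_t,\Q)\to M_\Q$ is bijective and gives $M_\Q$ a negative definite form, independent of $t$. The Leray spectral sequence with compact supports then shows that $H^3_c(\tX,\Q)=H^3(\tX,\Q)$. The intersection form of $\tX$ is the tensor product of the forms on $H^1(\tcu)$ and $M_\Q$, so it is a polarization.

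Every $\gamma\in H^3(X,\Q)$ equals $\psi_*\psi^*\gamma/|W|$ and so comes from $H^3_c(X,\Q)$. The two spaces have the same dimension by Poincar\'e duality, which gives the bijectivity. The form $|W|Q$ is the pullback under $\psi^*$ of the intersection form of $\tX$. Finally, the form on $\Lambda_\Q\subset M_\Q$ is $W$-invariant by Lemma \ref{l:fibers}\,a). As $W$ acts irreducibly, it is a non-zero multiple $\kappa$ of the Killing form.

c) Let $\delta$ be a loop in $\tcu$ avoiding the ramification points, and let $\beta$ be a $2$-cycle in $\tS_0$. Choose a frame of $L$ along $\delta$, with square $\zeta$, and write $\lambda=t\zeta$. A trivialization of $\tilde\sigma$ then trivializes $\tX$ along $\delta$ and defines a cycle $\delta\times\beta$. Pairing with such cycles detects all classes in \eqref{eq:H3tilde}. By Fubini's theorem and Lemma \ref{l:fibers}\,a),
\[
\int_{\delta\times\beta}\psi^*s=\int_\delta\Bigl(\int_\beta\psi_t^*\omega\Bigr)\zeta=\int_\delta\langle t,\beta\rangle\,\zeta=\int_\delta\langle\lambda,\beta\rangle .\qedhere
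\]
\end{proof}

Let $\VH^{CY}$ be the local system of the groups $H^3(X_b,\Z)$ on $\Bbo$, with its Hodge filtration and intersection form, and let $\rho(b)=[s|_{X_b}]$ be the period map. Proposition \ref{p:family} and the next statement give Theorem \ref{thm:intro}.

\begin{thm}\label{thm:main}
The map $\psi^*$ is an isomorphism $(\VH^{CY})^\Cc\to\VH_G$ of polarizable $\Z$-VHS which sends $\rho$ to $\lambda$. In particular $\rho$ is an abstract Seiberg--Witten differential, and $J^2_\Cc(\Xo)=J((\VH^{CY})^\Cc)$ is an algebraic integrable system contained in $J^2(\Xo)$. After multiplying the volume form $s$ by the constant $2\pi i/\kappa$, we obtain an isomorphism
\[
J^2_\Cc(\Xo)\cong\Hig^\circ(\cu,G)
\]
of algebraic integrable systems over $\Bbo$.
\end{thm}
\begin{proof}
As $b$ varies, $\psi$ is a map of fiber bundles over $\Bbo$, so $\psi^*$ is a map of local systems. By Proposition \ref{p:hodge} it exhibits $\VH^{CY}$ as a polarized sub-VHS of the variation with fibers $H^1(\tcu_b)\otimes M$. So $J^2(\Xo)$ is a family of abelian varieties. It contains $J^2_\Cc(\Xo)$, because the invariants form a saturated sublattice of the torsion-free group $H^3(X_b,\Z)$.

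Propositions \ref{p:lattice} and \ref{p:hodge} say that $\psi^*$ identifies $((\VH^{CY})^\Cc,Q,\rho)$ with $(\VH_G,\kappa Q_G,\lambda)$. By Section \ref{s:sw} it therefore identifies $(J^2_\Cc(\Xo),\omega_\rho)$ with $(J(\VH_G),\kappa\,\omega_\lambda)$. Rescaling $s$ replaces $\kappa$ by $2\pi i$, and Proposition \ref{p:hitchin} finishes the proof.
\end{proof}

\begin{rem}
The constant reflects only the normalization of the invariant form used to define $\omega_H$. If that form is multiplied by $\kappa/2\pi i$, the isomorphism is symplectic for the original $s$, for which $\psi^*\rho=\lambda$.
\end{rem}

\appendix
\section{Folding}\label{app}
The notation $\Delta=\Delta_{h,\Cc}$ means that the root system of $\Delta$ is the image of that of $\Delta_h$ in the $\Cc$-coinvariants. For simply laced $\Delta$ we have $\Delta_h=\Delta$ and $\Cc=1$. The other cases are listed below, with $k\ge2$ and $\mathrm D_3=\mathrm A_3$. They enter the proof only through (S3).
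\[
\begin{array}{c|c|c|c}
\Delta\ (\text{type of }\gfr)&\text{type of }\gfr'&\Delta_h&\Cc\\\hline
\mathrm B_k&\mathrm C_k&\mathrm D_{k+1}&\Z/2\Z\\
\mathrm C_k&\mathrm B_k&\mathrm A_{2k-1}&\Z/2\Z\\
\mathrm F_4&\mathrm F_4&\mathrm E_6&\Z/2\Z\\
\mathrm G_2&\mathrm G_2&\mathrm D_4&\mathfrak S_3
\end{array}
\]

\end{document}
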